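# A strongly aperiodic monotile arbitrarily close to the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsiokos asked whether a strongly aperiodic monotile of $\mathbb R^3$ can be convex, and whether its tilings can mix both handednesses. His tile Chair44 is a decorated seven-cube chair, whose tilings have symmetry groups of order at most $24$. For every $\varepsilon>0$ we construct a rational polyhedral $3$-ball that differs from the unit cube only within distance $\varepsilon$ of the eight vertices, that tiles $\mathbb R^3$, and whose tilings all have symmetry groups of order at most $2$. Every tiling uses both the tile and its mirror image. The solid realizes a single cube with marked faces and edges, and the proof uses no computer. The exactly convex case remains open.

## 1. Introduction

### 1.1. Convexity and the einstein problem in $\mathbb R^3$

"Is there a convex strongly aperiodic monotile in $\mathbb R^3$?" Tsiokos poses this question in [15, Section 10], after constructing the first strongly aperiodic monotile of space. That solid, Chair44, is a small perturbation of a $2\times2\times2$ block with one cube removed. He proves that its tilings have symmetry groups of order at most $24$, and exhibits one with a group of order $8$.

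Goodman-Strauss [7] and Flicker [6] simplified the markings and the proof. Goodman-Strauss [8] extended the construction to odd prime dimensions, and reports an extension to all higher dimensions announced by Hu. All these tiles are chairs, and the notch is what assembles their supertiles. In another direction, there is a translational tile of $\mathbb Z^3$ with no fully periodic tiling [10], and tiling by one polycube is undecidable [4]. Those results do not concern closeness to a convex body.

Earlier candidates on the convex side give something up. The Schmitt–Conway–Danzer biprism [3] is convex, but has tilings with screw symmetry, and tiles periodically if reflections are allowed [14]. Fletcher [5] uses a single cube, but imposes an atlas of allowed neighbourhoods that is not expressed by the shape.

We show that no fixed amount of non-convexity is needed.

### 1.2. Main result

**Theorem 1.1.** *There are strongly aperiodic monotiles of $\mathbb R^3$, homeomorphic to a ball, arbitrarily close to the cube.*

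**Theorem 1.2.** *For every $\varepsilon>0$ there is a rational polyhedral $3$-ball $Q$, equal to the unit cube outside the $\varepsilon$-neighbourhoods of its eight vertices, such that:*

1. *$Q$ admits a tiling of $\mathbb R^3$;*
2. *every tiling $T$ by $Q$ has $\operatorname{Per}(T)=\{0\}$ and $|\operatorname{Sym}(T)|\le2$;*
3. *every tiling by $Q$ contains both reflected and unreflected copies;*
4. *every repetitive tiling by $Q$ is hierarchical, in the sense of Section 3.2.*

*Tiles may be placed by arbitrary isometries.*

In particular $\operatorname{vol}(\operatorname{conv}Q)/\operatorname{vol}(Q)$ can be arbitrarily close to $1$, whereas for the chair it is $47/42$. Clause (2) lowers the symmetry bound from $24$ to $2$, below the order $8$ that Chair44 attains. Clause (3) answers Question (4) of [15, Section 10].

The theorem has three limits. The solid $Q$ is not convex. The order $2$ does occur. The hierarchy is not proved for every tiling, although clauses (2) and (3) hold for all of them.

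### 1.3. The rules and where they come from

The shape of $Q$ enforces two rules on a grid of cubes, one across faces and one across edges. The face rule is a cubic form of the black-stripe rule of Socolar and Taylor [13], who also add a second rule between next-nearest neighbours. Marcoux, Byington, Qian, Charbonneau and Socolar [9] carried that system to the face-centred cubic lattice, and their model is the closest precedent for ours. Our edge rule keeps a sign constant along each diagonal line.

The parity pattern of Section 3.2 also governs the corners of Chair44 [8]. The use of small pyramids to force a lattice follows [15], and the exclusion of periods by a hierarchy goes back to Berger [1].

The main new step is Section 5. The cube has no notch to assemble supertiles. We instead use a counting identity, valid for every invariant measure, to eliminate most local patterns, and we exclude the remaining unwanted ones by hand.

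### 1.4. Terminology

A *tiling* by $Q$ is a family of isometric copies of $Q$ with disjoint interiors that covers $\mathbb R^3$. Its symmetry group is $\operatorname{Sym}(T)$, and $\operatorname{Per}(T)$ is its group of translation periods. As in [12, 15], a tile is *strongly aperiodic* if it admits tilings but none with a symmetry of infinite order. A tiling is *repetitive* if the translates of each of its finite patches occur with bounded gaps.

The *grid* consists of the cubes $p+C$, where $p\in\mathbb Z^3$ and $C=[-\frac12,\frac12]^3$. We write $G$ for the group of the $48$ symmetries of $C$.

## 2. The solid $Q$

### 2.1. Start with the cube

Mark $C$ as follows.

* Each face carries a *stripe*. On the four side faces it is parallel to the $z$-axis, on the top face to the $x$-axis, and on the bottom face to the $y$-axis.
* Each edge carries an *arrow*. The edge with midpoint $m$ is given the direction $k$ for which $\det(c,m,k)>0$, where $c=(1,0,2)$.

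A *marking* places a marked cube $p+g_pC$, with $g_p\in G$, at every $p\in\mathbb Z^3$. It is *legal* if:

**(F)** two cubes sharing a face give it perpendicular stripes;

**(E)** two cubes sharing only an edge give it opposite arrows.

For $g\in G$ put
$$a=\det(g)\,ge_z,\qquad b=\det(g)\,ge_x. \tag{2.1}$$
The arrows of $gC$ are given by the same formula with $2a+b$ in place of $c$. The pair $(a,b)$ ranges over all $24$ pairs of perpendicular signed coordinate vectors. It can be read from the arrows, and it determines $g$ up to sign. Replacing $g$ by $-g$ only exchanges the stripes on the two faces normal to $a$. Thus the marked cube has no symmetry.

### 2.2. From the marks to the solid

Rule (E) concerns cubes that touch only along a line. To enforce it, each cube sends small strands into its face neighbours, where they cross the strands of its diagonal neighbours.

Fix a positive rational $\delta<\min(\varepsilon/30,1/40)$. Near a grid vertex $v$, let $\alpha\le\beta\le\gamma$ be the absolute values of the coordinates of $(\text{point}-v)/\delta$. They are coordinates on each of the $48$ *chambers* at $v$. Each cube at $v$ contains six chambers. The wall $\alpha=0$ of a chamber lies in a face of the grid, and the chamber across this wall is its *twin*.

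In each chamber define five polytopes, all with $10\le\gamma\le12$:
$$\begin{aligned}
\Lambda_1&:\ 0\le\alpha\le1,\quad \gamma-\beta\ge1,\\
\Lambda_2&:\ 1\le\alpha\le2,\quad \gamma-\beta\ge1,\quad \beta-\alpha\ge1,\\
\Lambda_3&:\ 2\le\alpha\le3,\quad \gamma-\beta\ge1,\quad \beta-\alpha\ge1,\\
Z&:\ 0\le\alpha\le2,\quad \gamma-\beta\le1,\\
Z'&:\ 1\le\alpha\le3,\quad \beta-\alpha\le1.
\end{aligned}$$
Their interiors are disjoint. Their union over the six chambers of a cube at $v$ is a *ring* around that corner.

The piece $Z$ and its mirror image in $\beta=\gamma$ form a *switch*. So do $Z'$ and its mirror image in $\alpha=\beta$. A switch *involves* the two axes whose absolute coordinates agree on its mirror.

Each chamber also has a *post* $P=[0,3]\times[5,6]\times[12,13]$, and a thin tetrahedron $\Delta$ with apex $(1,5,15)$ and base vertices
$$(0,5,15),\qquad(0,5+\eta,15),\qquad(0,5,15+2\eta).$$
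The small rational number $\eta>0$ is fixed in Section 4.

Call a chamber of $C$ *positive* if its $\gamma$-axis is parallel to the stripe on its face $\alpha=0$, and *negative* otherwise. The solid $Q$ is the union of the following parts.

* **The body.** This is the closure of what remains of $C$ after removing its eight rings, and removing $P$ and $\Delta$ from every negative chamber. A removed $\Delta$ is a *pit*.
* **Posts and spikes.** These are $P$ and $\Delta$ in the twin of every positive chamber.
* **Strands.** There is one for each face $f$ of $C$ and each vertex $v$ of $f$, defined as follows.

Let $i$ be the axis normal to $f$. The strand lies in the ring at $v$ of the cube across $f$. It takes $\Lambda_3$ in the two chambers where $i$ is the $\alpha$-axis, $\Lambda_2$ in the two where $i$ is the $\beta$-axis, and $\Lambda_1$ in the two where $i$ is the $\gamma$-axis. It also takes half of each of the four switches of that ring involving $i$. For such a switch, consider the edge of $f$ at $v$ along the axis not involved. The strand takes the half $\gamma\le11$ if the arrow of $C$ on this edge points towards $v$, and the half $\gamma\ge11$ otherwise.

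Clearly $Q$ is a rational polyhedron that agrees with $C$ at distance more than $30\delta$ from the vertices.

**Lemma 2.1 (topology).** *$Q$ is a $3$-ball.*

*Proof.* We use two standard facts about piecewise-linear $3$-balls [11, Chapter 3]. Attaching a ball along a boundary disc gives a ball. Removing a ball that meets the boundary in a disc, and taking the closure, also gives a ball.

At each corner, remove the six pieces $\{\alpha\le2,\ 10\le\gamma\le12\}$ in cyclic order. Each meets the current boundary in its facet $\alpha=0$ together with at most two opposite side facets, and this is a disc. The rest of the ring has three components, each a ball meeting the boundary in a disc on $\alpha=2$. Each copy of $P$ to be removed then meets the boundary in its two facets $\alpha=0$ and $\gamma=12$, and each $\Delta$ meets it in its base. So the body is a ball.

A strand is a chain of balls
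$$\Lambda_3,\ \text{half-switch},\ \Lambda_2,\ \text{half-switch},\ \Lambda_1,\ \Lambda_1,\ \text{half-switch},\ \Lambda_2,\ \text{half-switch},\ \Lambda_3 .$$
Consecutive members meet in a disc and the others are disjoint, so the strand is a ball. It stays at distance at least $\delta$ beyond the plane of $f$. It therefore misses the body and the other strands at $v$.

Exactly one of the two chambers of $C$ on $f$ at $v$ is positive. The corresponding post meets the strand in one square and the body in another. Finally, each spike meets the rest of $Q$ only in its base. ∎

**Lemma 2.2 (realization).** *The solids $p+g_pQ$ have disjoint interiors if and only if the marking $(g_p)$ is legal. In that case they tile $\mathbb R^3$.*

*Proof.* Rule (F) says that of any two twin chambers exactly one is positive for its own cube. If this holds, the posts and spikes fill the holes left for them. If it fails, a post enters a body.

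In the ring of a cube at $v$, every $\Lambda_j$ is taken by exactly one of the three face neighbours at $v$. A switch involving axes $i,j$ is shared by the neighbours in directions $i$ and $j$. These two cubes have only an edge in common, and each chooses its half by its arrow on that edge. They choose different halves exactly when (E) holds there. Every pair of cubes in (E) arises in this way. ∎

## 3. Finding the tilings

### 3.1. Letters and signs

A *field* is a map $a:\mathbb Z^3\to\{\pm e_x,\pm e_y,\pm e_z\}$. The *letter* of $p$ is the axis $x$, $y$ or $z$ of $a(p)$. A *diagonal line* is a lattice line with direction $e_i\pm e_j$, where $i\ne j$. Its *normal* is $t=e_i\mp e_j$, with one choice of overall sign fixed for the line.

A field is *legal* if:

**(A)** on each lattice line parallel to the axis $i$, the two letters other than $i$ alternate once the letters $i$ are deleted;

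**(B)** on each diagonal line, the nonzero values of $a(p)\cdot t$ are all equal.

These conditions are closed, and are invariant under the symmetries of the grid.

**Lemma 3.1.** *The legal fields are exactly the fields obtained from legal markings by (2.1).*

*Proof.* Consider a line parallel to the $x$-axis. A cube with letter $y$ or $z$ has stripes parallel to that letter on both faces crossed by the line. A cube with letter $x$ has one stripe of each kind. Hence (F) implies (A). Conversely, if (A) holds, we can choose the order of the two stripes on each cube with letter $x$ so that (F) holds along the line.

Let $u,v$ be perpendicular signed coordinate vectors. Since
$$\det(c,\,u+v,\,u\times v)=c\cdot(u-v),$$
rule (E) says that the sign of $(2a+b)\cdot t$ is constant along each diagonal line. We call it the *sign of the line*. It equals $a\cdot t$ where this is nonzero, and $b\cdot t$ elsewhere. Hence (E) implies (B).

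Conversely, given (B), choose for each diagonal line a sign that agrees with its nonzero values of $a\cdot t$. At each point exactly two diagonal lines have $a\cdot t=0$, and the four choices of $b$ give the four pairs of signs on them. So $b$ can be chosen to satisfy (E). The remaining choice between $g$ and $-g$ gives the required stripes. ∎

### 3.2. The doubling

Call a field *split* if, after a lattice translation, the following holds: whenever exactly one coordinate of $p$ differs in parity from the other two, the axis of that coordinate is the letter of $p$. The remaining points are the *nodes*. They form the two cosets $2\mathbb Z^3$ and $(1,1,1)+2\mathbb Z^3$. Each non-node lies between two nodes, in the direction of its letter. Restricting the field to either coset and halving distances gives a *derived field*.

**Lemma 3.2 (doubling).** *A split field is legal if and only if both derived fields are legal and there are signs $\lambda_n$ with*
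$$a(n+u)=\lambda_nu$$
*for every node $n$ and signed coordinate vector $u$. In that case*
$$a(p+2m)=(-1)^{m_x+m_y+m_z}\,a(p)\qquad\text{for all non-nodes $p$ and all }m\in\mathbb Z^3. \tag{3.1}$$

*Proof.* On an axis line or diagonal line through a node, every second point is a node. The points between them are ignored by (A) or (B). These lines therefore express the legality of the derived fields.

An axis line without nodes satisfies (A). On a diagonal line without nodes, consecutive points have the form $n+u$, $n+v$ for a node $n$, and the normal is $\pm(u+v)$. There (B) says that $a(n+u)\cdot u=a(n+v)\cdot v$, which gives the signs $\lambda_n$.

Finally, $n+u=(n+2u)-u$ forces $\lambda_{n+2u}=-\lambda_n$, and this is (3.1). ∎

Conversely, any signs $\lambda_n$ that alternate on each coset define values at the non-nodes consistently. So any two legal fields are the derived fields of a legal split field.

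By the proof of Lemma 3.1, a cube between two nodes transmits the stripes and the signs of lines unchanged. Hence, when a legal marking has a split field, the marked cubes on each coset of nodes form a legal *derived marking*.

A field, marking or associated tiling is *hierarchical* if its field is split, both derived fields are split, and so on indefinitely.

### 3.3. Existence

**Theorem 3.3 (existence).** *$Q$ admits a tiling.*

*Proof.* For this proof only, allow fields to take the value $0$, which (A) and (B) ignore. The zero field is legal, and Lemma 3.2 remains valid with zeros at nodes. Start from the zero field and double $k$ times, using the same field on both cosets. This gives a legal field whose zeros have density $4^{-k}$.

These fields contain arbitrarily large boxes without zeros. A limit of translates is therefore a legal field without zeros. Apply Lemmas 3.1 and 2.2. ∎

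## 4. Every tiling is registered

As $\eta\to0$, the solid angle $\omega$ at the apex of $\Delta$ tends to $0$. The three dihedral angles at that apex tend to the angles of a fixed scalene triangle. The solid angles of $Q$ at all points other than spike apexes stay bounded away from $0$.

Fix $\eta$ so small that the apex cone has no symmetry, and that $\omega$ is smaller than every other solid angle of $Q$.

**Theorem 4.1 (registration).** *After one isometry of space, every tiling by $Q$ has the form $\{p+g_pQ\}$ for a legal marking. Its symmetries are exactly the symmetries of the grid that preserve this marking.*

*Proof.* The tiling is locally finite, since the tiles are congruent, bounded and have nonempty interior. Move it so that $Q$ is one of its tiles.

At the apex of a pit of $Q$, the other tiles must fill a cone of solid angle $\omega$. So exactly one other tile $hQ$ contains that point, and it fills the cone with the apex of a spike. The apex cone has no symmetry. Hence $h$ is the symmetry of the grid that carries the chamber of that spike to the chamber of the pit. It takes $C$ to the cube across the face containing the pit.

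Every face has pits. By induction the tiling contains a tile $p+g_pQ$ for every $p\in\mathbb Z^3$. By Lemma 2.2 the marking is legal and these tiles cover space, so there are no others.

A symmetry of $Q$ carries a pit to a pit, so by the same reasoning it lies in $G$. The stripes and arrows can be read from the posts and strands, so it is the identity. An isometry between two tiles of the tiling is therefore a symmetry of the grid that matches their marked cubes. This gives the last assertion. ∎

## 5. The hierarchy

The aim of this section is the following theorem.

**Theorem 5.1.** *Under any $\mathbb Z^3$-invariant probability measure on legal fields, almost every field is hierarchical.*

### 5.1. Runs and types

Fix a legal field. A point $p$ with letter $i$ has four *lateral directions* $\pm e_j$, $j\ne i$. By (A), the neighbour in such a direction does not have letter $i$. The direction is *long* if that neighbour has letter $j$, and *short* if it has the third letter. Write $s_j(p)$ for the number of short directions among $\pm e_j$, and $s(p)$ for the total number of short directions.

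A *run* is a maximal string of consecutive points with letter $i$ on a line parallel to the axis $i$. Every point lies in exactly one run. We use three immediate consequences of the definitions and (A).

* Long directions correspond one-to-one to ends of runs, by passing to the neighbour. A run of length one has two ends.
* A finite run along $x$ has a letter $z$ just beyond one end and a letter $y$ just beyond the other.
* Consecutive points of a run have complementary sets of long directions. Indeed, their neighbours on any one side are adjacent and must have different letters.

**Lemma 5.2 (parity).** *In a horizontal lattice plane, take a closed polygon whose sides lie alternately in the two diagonal directions. If no corner has letter $z$, then an even number of corners have letter $y$. The same holds with the axes permuted.*

*Proof.* At a corner, the product $(a\cdot(1,1,0))\,(a\cdot(1,-1,0))$ is $1$ for letter $x$ and $-1$ for letter $y$. Multiply over all corners. By (B), each side contributes the same factor twice. ∎

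Applied to the four lateral neighbours of a point, the lemma shows that the number of long directions is even. So each point has one of four *types*:

* type $0$, with no long direction;
* type $4$, with four;
* type I, with two opposite long directions;
* type L, with two perpendicular long directions.

Along a run, either the types $0$ and $4$ alternate, or all points have type I, or all have type L. In the last two cases we speak of an *I-run* or an *L-run*. We shall eliminate both.

### 5.2. A counting identity

A *source* of a unit lattice square is a corner whose letter is the axis normal to the square. By (A), a square has at most two sources, and two sources are opposite corners.

Call a field *regular* if every unit square has a source, no run is infinite in just one direction, and no I-run has finite even length.

**Lemma 5.3 (counting).** *Under any invariant probability measure, almost every legal field is regular.*

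*Proof.* By *density* we mean expected number per lattice point. By invariance, densities obey the usual rules of double counting. A line carries at most two runs that are infinite in just one direction, so almost surely there are none.

Let $n_k$ be the density of squares with $k$ sources. There are three squares per point, and every point is a source of four squares. Hence $n_0+n_1+n_2=3$ and $n_1+2n_2=4$, so
$$n_2=1+n_0. \tag{5.1}$$

For a finite run $q_1,\dots,q_m$, name the axes so that the run lies along $x$, with $q_1$ next to a letter $z$ and $q_m$ next to a letter $y$. Put
$$W=s_y(q_1)+s_z(q_m),\qquad E=\sum_{k=1}^m\bigl(s(q_k)-2\bigr).$$
Write $\langle\,\cdot\,\rangle$ for the expected total over finite runs, per lattice point.

In a square with two sources, each other corner is an end of its run, next to one source, with a short direction to the other source. These incidences are exactly what $W$ counts. Therefore
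$$\langle W\rangle=2n_2. \tag{5.2}$$

Long directions have density $\langle2\rangle$, so the mean of $s-2$ is $2-\langle2\rangle$. Consecutive points of a run have opposite values of $s-2$, so doubly infinite runs contribute nothing to this mean. Hence
$$\langle E+2\rangle=2. \tag{5.3}$$

Combining (5.1)–(5.3) gives
$$2n_0=\langle W-E-2\rangle. \tag{5.4}$$

If $m$ is odd, then $W=s(q_1)$ and $E=s(q_1)-2$, so the run contributes $0$. If $m$ is even, then $E=0$ and $s_z(q_m)=2-s_z(q_1)$, so it contributes $s_y(q_1)-s_z(q_1)$. This is $0$ unless the run is an I-run, when it is $\pm2$.

The value $+2$ is impossible. It would give $q_1$ the neighbours $z,z,z,x$ in its $xz$-plane, contrary to Lemma 5.2. So the right side of (5.4) is $-2$ times the density of even I-runs, while the left side is nonnegative. Both vanish. ∎

### 5.3. Only two types survive

In this subsection the field is legal and regular.

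**Lemma 5.4 (ends).**

1. *Every end of a run has type $0$ or L.*
2. *At a point that is not an end of its run, each long direction leads to a point of type $0$.*
3. *No point has type I.*
4. *Let $q$ be an end of a run along $x$, next to a letter $z$. A long direction $\pm e_y$ at $q$ leads to a point of type L. The same holds with the axes permuted.*

*Proof.* (1) Use the notation $q_1,\dots,q_m$ above, and let $r$ be the point with letter $y$ beyond $q_m$. Suppose both directions $\pm e_y$ are long at $q_m$. The two horizontal squares containing $q_m$ and $r$ must then have their sources at $r\pm e_y$. This puts $z,y,z$ on a line parallel to the $y$-axis, contrary to (A).

So $s_y(q_m)\ge1$, and symmetrically $s_z(q_1)\ge1$. This excludes ends of type $4$. It also excludes odd I-runs, in which $q_1$ and $q_m$ have the same long directions. Even I-runs are excluded by regularity.

(2) Let the run lie along $z$, and let $e_x$ be long at $p$. It is short at $p\pm e_z$, so the points $p+e_x\pm e_z$ have letter $y$. Thus the end $p+e_x$ has two opposite short directions. By (1) it has type $0$.

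(3) Suppose the origin has letter $z$ and type I, with $\pm e_x$ long. By (1) it is not an end. By (2) the points $(\pm1,0,0)$ have type $0$, so $(\pm1,1,0)$ have letter $z$. But $(0,1,0)$ has letter $x$, contrary to (A).

(4) Let $(0,0,0)$, $q=(1,0,0)$ and $(1,1,0)$ have letters $z,x,y$. The point $(0,1,0)$ is a lateral neighbour of the first and the third, so it has letter $x$. Thus the end $(1,1,0)$ has a long direction, and (1) applies. ∎

**Lemma 5.5 (the pentagon).** *The two long directions at a point of type L cannot both lead to points of type L.*

*Proof.* Let the origin have letter $x$ and long directions $e_y,e_z$. Suppose that $(0,1,0)$ and $(0,0,1)$ both have type L. Their common lateral neighbour $(0,1,1)$ has letter $x$, and lies in a short direction from each. The opposite directions are then long. So $(0,1,-1)$ has letter $z$ and $(0,-1,1)$ has letter $y$.

Reflecting the $x$-axis if necessary, assume that $-e_x$ is long at $(0,1,0)$, so that $(-1,1,0)$ has letter $x$. The square containing these two points and the origin needs a source, so $(-1,0,0)$ has letter $z$. The square containing the origin, $(0,0,1)$ and $(-1,0,0)$ also needs a source, so $(-1,0,1)$ has letter $y$.

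Now follow (B) around a pentagon of diagonal lines. Up to an overall sign we get:

| point | $(0,1,-1)$ | $(-1,1,0)$ | $(0,1,1)$ | $(-1,0,1)$ | $(0,-1,1)$ | $(0,1,-1)$ |
|---|---|---|---|---|---|---|
| $a$ | $e_z$ | $e_x$ | $e_x$ | $-e_y$ | $-e_y$ | $-e_z$ |

The first and last entries disagree. ∎

**Lemma 5.6.** *No point has type L.*

*Proof.* Write $(i,j)$ for $(i,j,0)$.

*Doubly infinite L-runs.* Suppose the $x$-axis is one. We may assume that $(k,1)$ has letter $y$ for odd $k$ and $z$ for even $k$, and the reverse for $(k,-1)$. For even $k$, the point $(k,1)$ has two opposite short directions. It therefore has type $0$, and $(k,2)$ has letter $x$.

For odd $k$, rule (A) forbids letter $x$ at $(k,2)$. Letter $y$ is forbidden by Lemma 5.2, applied to the hexagon
$$(k,2),\ (k+2,0),\ (k+1,-1),\ (k,0),\ (k-1,-1),\ (k-2,0).$$
So the row $j=2$ reads $z,x,z$, contrary to (A).

*Finite L-runs.* Suppose there is one, and let $N$ be the least length of an L-run in the field. If $N=1$, apply Lemma 5.4(4) at both ends of a shortest run. Both long directions then lead to type L, contrary to Lemma 5.5. So $N\ge2$.

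Call a point $o$ a *start* if $o$ has letter $z$, and $o+e_x$ has letter $x$ and type L with long directions $e_y,e_z$. After a symmetry of the grid, the origin is a start and the run beginning at $(1,0)$ has length exactly $N$.

By Lemma 5.4(4), an L-run along $y$ begins at $(1,1)$. Both runs have length at least $N$, and long directions alternate along them. So for $1\le k\le N$ the letters are as follows.

| point | $(k,0)$ | $(k,1)$ | $(k,-1)$ | $(1,k)$ | $(0,k)$ | $(2,k)$ |
|---|---|---|---|---|---|---|
| $k$ odd | $x$ | $y$ | $z$ | $y$ | $x$ | $z$ |
| $k$ even | $x$ | $z$ | $y$ | $y$ | $z$ | $x$ |

The same table holds relative to every start. For the start at the origin we also know that $(N+1,0)$ has letter $y$.

*Case 1: $N$ is even.* The corners $(0,N-1)$, $(N,-1)$, $(N+1,0)$, $(1,N)$ have letters $x,y,y,y$. This contradicts Lemma 5.2.

*Case 2: $N=3$.* Rule (A) forces letter $z$ at $(3,2)$. The square containing $(3,0),(4,0),(3,1)$ has its source at $(4,1)$. At that point $-e_y$ is long and $-e_x$ is short. So it has type L, and $(5,1)$ and $(4,2)$ have letter $x$. Rule (A) now forces letter $y$ at $(5,2)$.

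The long directions at $(4,1)$ lead to the ends $(4,0)$ and $(5,1)$. These have long directions of their own, towards $(3,0)$ and $(5,2)$. Both therefore have type L, contrary to Lemma 5.5.

*Case 3: $N\ge5$.* We first show that if $o$ is a start, then so is $o+(1,1,-1)$. Use coordinates centred at $o$.

The point $(1,1,1)$ is a lateral neighbour of $(1,1,0)$ and $(1,0,1)$, so it has letter $x$. Since $(1,1,0)$ has type L, the point $(1,1,-1)$ has letter $z$. By Lemma 5.4(2), the point $(2,0,-1)$, which has letter $z$, has type $0$. So $(2,1,-1)$ has letter $x$. At this last point $-e_y$ is short and $e_z$ is long. It therefore has type L with long directions $e_y,e_z$, as claimed.

Next we derive the following letters.
$$\begin{array}{c|cccccc}
6& &y&x&z&x&y\\
5&x&y&z&y&z&y\\
4&z&y&x&x&x&z\\
3&x&y&z&y&z&y\\
2&z&y&x&z&x&y\\
1&x&y&z&y&z&y\\
0&z&x&x&x&x&x\\ \hline
 &0&1&2&3&4&5
\end{array}$$
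Rows $0,1$, and columns $0,1,2$ up to height $5$, are already known. The points $(4,1)$ and $(2,3)$ have type $0$, which gives $(4,2)$ and $(3,3)$. Rule (A), read along the row and the column, then gives in turn
$$(3,2),\ (5,2),\ (4,3),\ (5,3),\ (3,4),\ (4,4),\ (5,4),\ (3,5),\ (4,5).$$

These entries also hold relative to the starts $(1,1,-1)$ and $(2,2,-2)$. So $(5,5,-1)$, $(5,6,-1)$, $(5,6,-2)$ have letters $x,z,x$. By (A) on vertical lines, neither $(5,5)$ nor $(5,6)$ has letter $x$. By (A) on column $5$, both then have letter $y$.

Now $(2,5)$ and $(4,5)$ have type $0$, which gives $(2,6)$ and $(4,6)$. Rule (A) gives $(3,6)$ and finally $(1,6)$.

The hexagon $(1,2),(0,3),(1,4),(0,5),(1,6),(3,4)$ has letters $y,x,y,x,y,x$. This contradicts Lemma 5.2. ∎

### 5.4. Coarsening

*Proof of Theorem 5.1.* By Lemmas 5.3, 5.4 and 5.6, almost surely every point has type $0$ or $4$. Type $0$ occurs, because the lateral neighbours of a point of type $4$ are ends.

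If a direction from $p$ to $q$ is short, so is the direction from $q$ to $p$. Hence the lateral neighbours of a point of type $0$ have type $0$, and their letters are determined. Permute the axes and translate so that $(1,1,0)$ has type $0$ and letter $z$. Successive lateral steps reach every point whose coordinates are not all of the same parity, and give it the letter prescribed in Section 3.2. So the field is split. Its nodes are exactly the points of type $4$, so the splitting is unique.

Condition on the origin being a node, and take the derived field through the origin. Its law is again an invariant probability measure on legal fields. The theorem follows by induction and translation invariance. ∎

**Corollary 5.7.** *The closure of the translation orbit of any legal marking contains a hierarchical marking. Every repetitive tiling by $Q$ is hierarchical.*

*Proof.* The orbit closure is compact, so averaging over boxes gives an invariant probability measure on it. Apply Theorem 5.1.

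Being hierarchical is a closed, translation-invariant condition. A repetitive marking lies in the orbit closure of every member of its own orbit closure, so it is hierarchical. ∎

## 6. Aperiodicity and handedness

**Theorem 6.1 (no periods).** *Every tiling $T$ by $Q$ has $\operatorname{Per}(T)=\{0\}$.*

*Proof.* Otherwise, by Theorem 4.1, some legal field has a nonzero period $v\in\mathbb Z^3$. Choose $v$ as short as possible, over all legal fields. Limits of translates keep the period, so by Corollary 5.7 we may assume the field is split.

Translation by $v$ preserves the nodes, so the coordinates of $v$ have equal parity. If they are all odd, then by (3.1) translation by $2v$ reverses $a$ at every non-node, which is impossible. So they are all even. Then $v/2$ is a shorter period of a derived field, a contradiction. ∎

**Theorem 6.2 (symmetry).** *Every tiling $T$ by $Q$ has $|\operatorname{Sym}(T)|\le2$, and equality occurs.*

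*Proof.* By Theorems 4.1 and 6.1, taking linear parts embeds $\operatorname{Sym}(T)$ in $G$. Let $h(p)=Mp+t$ be a nonidentity symmetry. It has finite order. It fixes no lattice point, because the marked cube has no symmetry.

Suppose $M$ is a rotation of order $3$ or a reflection in a diagonal plane. Then $M$ is conjugate in $G$ to a permutation matrix. For a permutation matrix, finite order of $h$ means that the entries of $t$ sum to zero on each cycle. So $h$ fixes a lattice point, which is impossible.

Suppose $M$ is a reflection in a coordinate plane or a half-turn about a coordinate axis. Since $h$ fixes no lattice point, there are two possibilities. Either $h$ exchanges two cubes sharing a face and preserves the directions of that face's sides, contrary to (F). Or it exchanges two cubes sharing only an edge and fixes that edge pointwise, contrary to (E).

The elements of $G$ of order $4$ or $6$ are excluded by squaring. This leaves $-I$ and the six half-turns about face diagonals. The product of any two distinct elements among these seven is of an excluded kind. Hence $|\operatorname{Sym}(T)|\le2$.

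For equality, let $\iota(p)=(1,1,1)-p$, which exchanges the two cosets of nodes. In Lemma 3.2, choose the data on $2\mathbb Z^3$ and its neighbours, and define the rest by $a(\iota p)=a(p)$. This field is legal. The choices in the proof of Lemma 3.1 are made line by line, and $\iota$ preserves none of those lines. They can therefore be made $\iota$-invariantly, giving a tiling with the symmetry $\iota$. ∎

**Theorem 6.3 (both handednesses).** *In no legal marking is $\det g_p$ constant.*

*Proof.* Suppose it is. By Corollary 5.7 we may assume that the marking is hierarchical, with nodes placed as in Section 3.2.

For a cube with letter $z$, put $\sigma=1$ if its top stripe is parallel to the $x$-axis, and $\sigma=-1$ otherwise. By (2.1),
$$\det g=\sigma\,(a\cdot e_z)\,\bigl(b\cdot(1,1,0)\bigr)\,\bigl(b\cdot(1,-1,0)\bigr).$$
Apply this at the points $(2i+1,2j+1,0)$. There $a\cdot e_z=\pm(-1)^{i+j}$ by (3.1), and the last two factors are signs of diagonal lines. So there are sign sequences $u,v$ with
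$$\sigma(i,j)=u(i+j)\,v(i-j). \tag{6.1}$$

By (F), the function $-\sigma$ records the bottom stripes of a horizontal layer of a derived marking. We compare (6.1) with the structure of such a layer.

Let $D=\{(i,j):i+j\text{ even}\}$. In a horizontal layer of a split marking, the cubes whose vertical lines contain no node form a coset of $D$. On that coset the letters $x,y$ alternate along diagonals, so the bottom stripe changes under the steps $(1,\pm1)$. The other coset $D'$ consists of two cosets of $2\mathbb Z^2$. On each of these, the bottom stripes are those of a layer of a further derived marking.

Applying this description twice more, we find inside $D'$:

* two cosets of $2D$, lying in different cosets of $2\mathbb Z^2$, on which $\sigma$ changes sign under $(2,\pm2)$;
* a coset of $4D$ on which $\sigma$ changes sign under $(4,\pm4)$.

The two cosets of $2D$ differ by $(1,1)$ or $(1,-1)$. By symmetry assume the former. Together they then meet every line $i+j=\text{const}$ in $D'$. By (6.1), the product $\sigma(i,j)\sigma(i+2,j+2)$ depends only on $i+j$, so it equals $-1$ throughout $D'$. Hence $\sigma$ is invariant under $(4,4)$ on $D'$, a contradiction. ∎

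This completes the proof of Theorem 1.2. The solid is a ball by Lemma 2.1. Clause (1) is Theorem 3.3, clause (2) is Theorems 6.1 and 6.2, clause (3) is Theorem 6.3 together with registration, and clause (4) is Corollary 5.7. Theorem 1.1 follows.

## 7. Remarks and open problems

1. *Convexity.* Is some strongly aperiodic monotile of $\mathbb R^3$ convex? By Theorem 1.2, an obstruction would have to use convexity exactly, since it would fail for solids arbitrarily close to the cube.
2. *Trivial symmetry.* Coulbois, Gajardo, Guillon and Lutfalla [2] reserve "strongly aperiodic" for tiles whose tilings have no symmetry at all. Our solid misses this by one involution. Can a solid arbitrarily close to the cube achieve it?
3. *Exceptional tilings.* Is every tiling by $Q$ hierarchical? Lemma 5.3 shows that defects have density zero, but does not rule out sparse ones.
4. *Faces alone.* Can a single cube be strongly aperiodic with matching rules on its faces only? Such a rule could make the strands unnecessary.
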